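\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sfa}{\mathsf a}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the universality of the energy correlations in non integrable Ising models}
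\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Giuliani, Greenblatt and Mastropietro on the massive and massless scaling limits of the energy correlations of the planar Ising model with a weak finite range perturbation. Subdividing the edges of the lattice turns the model into a fermionic theory with an interaction of finite range. We then iterate a renormalization map that keeps the fields on a unit lattice, where the Pauli principle reduces the control of one step to a first order differential inequality. The implicit function theorem yields the critical temperature and the renormalized parameters. No cluster expansion, tree expansion or determinant bound is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and the main result}

The nearest neighbor Ising model on the square lattice is a theory of free fermions. Near the critical point its energy correlations converge to those of the mass operator of a Majorana field. A weak interaction of finite range destroys the exact solution, but Giuliani, Greenblatt and Mastropietro \cite{GGM} proved that it affects this limit only through three constants. Our purpose is to prove their theorem by elementary means.

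On the torus $\Z^2/M\Z^2$ consider spins $\sigma_x=\pm1$ with Hamiltonian
\begin{equation}
H_M=-J\sum_b\sigma_b-\la\sum_{\{x,y\}}v(x-y)\sigma_x\sigma_y .
\end{equation}
Here $J>0$, and $\sigma_b$ is the product of the two spins of the nearest neighbor bond $b$. The function $v$ is real, finitely supported and invariant under rotation by $\pi/2$. We write $\av{\cdot}_{\beta,M}$ for the Gibbs average and $\av{\cdot\,;\cdots;\cdot}^T_{\beta,M}$ for its cumulants. Given a lattice spacing $a$, the energy density at $x\in\R^2$ in direction $j\in\{1,2\}$ is $\varepsilon_{x,j}=a^{-1}\sigma_b$, where $b$ joins $\lfloor x/a\rfloor$ to $\lfloor x/a\rfloor+e_j$. For $\la=0$ the critical point $\beta_0$ is given by $e^{-2\beta_0J}=\tanh\beta_0J=z_0:=\sqrt2-1$.

\begin{theorem}[{\cite[Theorem 1.1]{GGM}}]\label{main}
There are $\la_0>0$ and real analytic functions $\beta_c,\bar Z,Z^*$ of $\la\in[-\la_0,\la_0]$, equal to $\beta_0,1,1$ at $\la=0$, with the following property. Put $t_c(\la)=\tanh\beta_c(\la)J$ and let $\beta(a)$ satisfy
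\begin{equation}\label{scaling}
\frac{\tanh\beta(a)J-t_c(\la)}{t_c(\la)}=\frac{t_c(\la)}{t_c(0)}\,\frac{a\sigma(a)}2,\qquad \sigma(a)\ne0,\qquad\lim_{a\to0}\sigma(a)=m^*\in\R .
\end{equation}
Then for all $m\ge2$, all distinct $x_1,\dots,x_m\in\R^2$ and all $j_1,\dots,j_m$,
\begin{multline}\label{limit}
\lim_{a\to0}\lim_{M\to\infty}\av{\varepsilon_{x_1,j_1};\cdots;\varepsilon_{x_m,j_m}}^T_{\beta(a),M}\\
=-\frac1{2m}\Big(\frac i\pi\Big)^m\sum_{\pi\in\mathfrak S_m}\ \sum_{\omega_1,\dots,\omega_m=\pm}\ \prod_{l=1}^m\omega_l\,\mathfrak g_{\omega_l,-\omega_{l+1}}(x_{\pi(l)}-x_{\pi(l+1)}),
\end{multline}
where the index $l$ is cyclic and
\begin{equation}
\mathfrak g(x)=\bar Z\int\frac{dk}{2\pi}\,\frac{e^{-ikx}}{|k|^2+(Z^*m^*)^2}\begin{pmatrix}ik_1+k_2&iZ^*m^*\\-iZ^*m^*&ik_1-k_2\end{pmatrix}.
\end{equation}
\end{theorem}

The point $\beta_c$ is critical: \eqref{limit} with $m^*=0$ is a power law, whereas at each nearby $\beta\ne\beta_c$ the two point energy correlation decays faster than any power (see the end of Section \ref{thermo}). The paper \cite{GGM} also gives, in its Theorem 1.2, a remainder estimate with explicit dependence on $m$ and on the points. We do not reprove that refinement.

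\subsection{Fermionic methods and a comparison with earlier proofs}

The proof in \cite{GGM} develops the method of Pinson and Spencer \cite{PS}. A polymer expansion produces a Grassmann interaction of infinite range. Each scale is integrated with the Brydges--Battle--Federbush formula and the Gram--Hadamard inequality. The scales are combined in a renormalized expansion over Gallavotti--Nicol\`o trees, and further sums over trees bound the correlations. The independence of the fermionic boundary conditions is imported from \cite{M04}. The extensions to domains with boundary \cite{AGG,CGG} rest on multiscale expansions of the same kind.

A recent preprint \cite{OAI} works directly with the spins and treats both spin and energy correlations at $\beta_c$, also in smooth domains. It uses the convergence theory of the critical planar model, reflection positivity, Mayer expansions and a companion paper. Its main theorem does not include the massive limit or analyticity in $\la$.

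We keep the fermionic strategy of \cite{PS,GGM}, and their observation that a two component field has no local quartic interaction. The expansions are replaced as follows.
\begin{enumerate}
\item We cut each edge into pieces and give each term of the interaction its own pieces. The Boltzmann weight then factorizes, and its logarithm has finite range.
\item We resample the field on a unit lattice after each step. A monomial of degree $\ell$ contains $\ell$ \emph{distinct} generators, so the Laplacian in field space costs a factor $\ell$ rather than $\ell^2$. This gives a direct bound on the solution of Polchinski's equation.
\item In a suitable norm the renormalization map is a small perturbation of a linear rescaling. One lemma on linear recursions then determines all the renormalized constants.
\item A convexity argument gives the thermodynamic limit, with no need to compare the signs or sizes of the four Pfaffians of the torus.
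\end{enumerate}

Several of these tools have a history. Majorants for the fermionic Polchinski equation \cite{Pol} were proposed by Brydges and Wright \cite{BW}. A gap in their argument was closed by Kroschinsky, Marchetti and Salmhofer \cite{KMS} using Gram bounds; see also \cite{Duch,OS}. Lemma \ref{integration} is a variant of that method. The use of the Pauli principle for convergence is old, see for instance \cite{FMRT}. Returning to a unit lattice comes from block spin methods \cite{GK}, and fermionic renormalization maps on Banach spaces are discussed in \cite{GMR}. Lemma \ref{LP} is the Lyapunov--Perron construction of a stable manifold. That construction is also used in \cite{OAI}, as is the device of stopping the flow before the sources meet. Contours are combined with Grassmann variables for non integrable models in \cite{GP}. The convexity argument goes back to Griffiths.

The only result on the Ising model that we quote is the classical Pfaffian formula \eqref{pfaffian}. We also use the existence of the pressure for finite range interactions, Gevrey cutoff functions, and the Cauchy estimates and implicit function theorem in Banach spaces. Section \ref{grassmann} derives the Grassmann representation, Section \ref{multiscale} constructs the flow, and Section \ref{correlations} computes the correlations.

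\section{A Grassmann representation of finite range}\label{grassmann}

\subsection{The generating function}

Put $\eta_b=(1-\sigma_b)/2$ and regard $\eta$ as a subgraph of the dual lattice. We identify that lattice with $\Z^2/M\Z^2$ and write $b=(x,j)$ for its edge from $x$ to $x+e_j$. The map $\sigma\mapsto\eta$ is two to one onto the even subgraphs whose homology class $[\eta]\in(\Z/2\Z)^2$ is zero. Write each $\sigma_x\sigma_y$ as a product of factors $1-2\eta_b$ along a path, chosen covariantly under translations. Up to a constant, $e^{-\beta H_M}$ becomes
\[
\mathsf W(\eta)=z^{|\eta|}\prod_xe^{\beta\la U(\eta(x+\cdot))},\qquad z=e^{-2\beta J},
\]
where $U(0)=0$ and $U$ depends only on the edges $(y_i,j)$, for a fixed finite set of sites $y_1,\dots,y_r$. This formula defines $\mathsf W>0$ on all subgraphs.

Take Grassmann variables $\bar H_x,H_x,\bar V_x,V_x$, periodic or antiperiodic in each direction according to $\alpha\in\{\pm\}^2$. Set $E_{(x,1)}=\bar H_xH_{x+e_1}$, $E_{(x,2)}=\bar V_xV_{x+e_2}$, and
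\[
\cA_0=\sum_x\big(\bar H_xH_x+\bar V_xV_x+\bar V_x\bar H_x+V_x\bar H_x+H_x\bar V_x+V_xH_x\big).
\]
The Pfaffian solution \cite{Kas,Sam,CCK} states that, for arbitrary edge weights $z_b$,
\begin{equation}\label{pfaffian}
\int D\Phi\;e^{\cA_0+\sum_bz_bE_b}=\sum_{\eta\ \rm even}\tau_\alpha([\eta])\prod_bz_b^{\eta_b},
\end{equation}
where the signs $\tau_\alpha([\eta])=\pm1$ form an invertible $4\times4$ matrix.

We now cut each edge into $r+1$ pieces. For $b=(x,j)$ write $E_b=\bar\varphi\varphi'$, add variables $\theta_{b,i},\bar\theta_{b,i}$ at the site $x$ for $1\le i\le r$, and put
\[
E_b^0=\bar\varphi\,\theta_{b,1},\qquad E_b^i=\bar\theta_{b,i}\theta_{b,i+1}\quad(0<i<r),\qquad E_b^r=\bar\theta_{b,r}\varphi'.
\]
With the normalization $\int\theta\bar\theta=1$,
\begin{equation}\label{chain}
\int D\theta\;e^{\sum_i\theta_{b,i}\bar\theta_{b,i}}\prod_{i\in I}E_b^i=\begin{cases}1&I=\emptyset,\\E_b&I=\{0,\dots,r\},\\0&\text{otherwise}.\end{cases}
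\end{equation}
Indeed, in the last case the product contains exactly one member of some pair $\theta_{b,i},\bar\theta_{b,i}$. Assign the pieces $E^i_{(x+y_i,j)}$, $i\ge1$, to the site $x$, and define $u_x$ by
\[
F_x:=\sum_{\eta}e^{\beta\la U(\eta)}\prod_{i,j}\big(E^i_{(x+y_i,j)}\big)^{\eta_{(y_i,j)}}=\exp\Big(\sum_{i,j}E^i_{(x+y_i,j)}+u_x\Big).
\]
The sum is over the configurations of the $2r$ edges $(y_i,j)$. Since $F_x-1$ is nilpotent, $u_x$ is a polynomial in finitely many variables. Its coefficients are entire in $\beta\la$ and vanish at $\la=0$. Let
\[
\cA=\cA_0+\sum_{b,i}\theta_{b,i}\bar\theta_{b,i}+\sum_b\Big(zE_b^0+\sum_{i\ge1}E_b^i\Big)+\sum_xu_x .
\]
From now on $\Phi$ denotes all $4+4r$ components of the field.

\begin{proposition}\label{rep}
For every set $\cE$ of edges, with $\eta_\cE=\prod_{b\in\cE}\eta_b$,
\[
\int D\Phi\;e^{\cA}\prod_{b\in\cE}zE_b^0=\sum_{\eta\ \rm even}\tau_\alpha([\eta])\,\mathsf W(\eta)\,\eta_\cE .
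\]
\end{proposition}
\begin{proof}
We have $e^\cA=e^{\cA_0+\sum\theta\bar\theta}\prod_b(1+zE_b^0)\prod_xF_x$, and each piece occurs in exactly one factor of the two products. Expand them and integrate the $\theta$'s. By \eqref{chain}, only terms using all or none of the pieces of each edge survive. This leaves $e^{\cA_0}\sum_\eta\eta_\cE\mathsf W(\eta)\prod_bE_b^{\eta_b}$, and \eqref{pfaffian} concludes the proof.
\end{proof}

Thus $\sigma_b-1$ is represented, at distinct edges, by $O_b:=-2zE_b^0$.

\subsection{The critical modes and the counterterms}

Our Fourier convention is $f(x)=(2\pi)^{-2}\int e^{ikx}\hat f(k)\,dk$. At $\la=0$ write $\cA=-\frac12\av{\Phi,K\Phi}$, so that $\hat K(-k)^T=-\hat K(k)$. Allow for a moment different weights $z_1,z_2$ in the two directions. The $\theta$ block has determinant one, and by \eqref{chain} its elimination gives the action in \eqref{pfaffian}. A $4\times4$ determinant therefore yields
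\begin{equation}\label{det}
\det\hat K=(1+z_1^2)(1+z_2^2)-2z_1(1-z_2^2)\cos k_1-2z_2(1-z_1^2)\cos k_2 .
\end{equation}
For $z_1=z_2=z_0e^{-\mu/2}$ this is $2z_0^2(\mu^2+|k|^2)$ plus terms of higher order, and at $\mu=0$ it vanishes only at $k=0$.

The real antisymmetric matrix $\hat K|_{k=\mu=0}$ has a kernel of even dimension. The dimension is two, since the determinant vanishes only to second order. Choose a real basis whose first two vectors span this kernel, call the corresponding components $\psi=(\psi_1,\psi_2)$, and split $\hat K$ into blocks accordingly. At $k=\mu=0$ only $\hat K_{22}$ is nonzero. By antisymmetry and \eqref{det}, after rescaling one basis vector,
\[
\hat K_{11}=\mu\Sigma+iA^0\cdot k+O(|k|^2+|\mu|^2),\qquad\Sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\det(iA^0\cdot k)=|k|^2,
\]
with real symmetric matrices $A^0_1,A^0_2$.

At $k=0$ the Pfaffian of $\hat K$ is proportional to $z_1z_2+z_1+z_2-1$, by \eqref{det}. Hence the derivatives of $\hat K_{11}$ in $z_1$ and $z_2$ agree at $k=\mu=0$. Since $\sum_bO_b=-2\av{\Phi,\partial_\mu K\Phi}$, we obtain for every $b$
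\begin{equation}\label{two}
O_b=-2\psi_1\psi_2\qquad\text{if $z=z_0$, $\psi$ is constant and the other components vanish.}
\end{equation}

We introduce eight counterterms $\xi=(\zeta,\sfa,c)$, where $\zeta,c$ are numbers and $\sfa=(\sfa_1,\sfa_2)$ is a pair of symmetric $2\times2$ matrices. Parametrize the temperature by
\begin{equation}\label{beta}
4J\beta=4J\beta_0+\zeta+(1+c)\mu .
\end{equation}
From now on $K$ denotes the above operator with weight $z_0e^{-\mu/2}$ and with $i\sum_j\sfa_j\sin k_j$ added to $\hat K_{11}$. Define $V_0$ by
\[
\cA=-\tfrac12\av{\Phi,K\Phi}+V_0 .
\]
Then $V_0$ is translation invariant, has finite range, is analytic in $(\la,\xi,\mu)$, and vanishes for $\la=0$, $\xi=0$ and all $\mu$. At $\la=0$ its part linear in $\xi$ is a quadratic form $-\frac12\av{\Phi,f_\xi\Phi}$, with
\begin{equation}\label{lin}
\hat f_\xi=(\zeta+c\mu)\,\partial_\mu\hat K-\diag\Big(i\sum_j\sfa_j\sin k_j,\,0\Big).
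\end{equation}
Near $k=\mu=0$, block inversion gives
\begin{equation}\label{schur}
\hat K^{-1}=\diag(0,\hat K_{22}^{-1})+P(k)D(k)^{-1}P(-k)^T,\qquad P=\begin{pmatrix}1\\-\hat K_{22}^{-1}\hat K_{21}\end{pmatrix}.
\end{equation}
Here $P$ and $D$ are analytic, $P=\binom10$ at $k=\mu=0$, and, with $A=A^0+\sfa$,
\begin{equation}\label{D}
D=\hat K_{11}-\hat K_{12}\hat K_{22}^{-1}\hat K_{21}=\mu\Sigma+iA\cdot k+O(|k|^2+|\mu|^2).
\end{equation}
The linear part has determinant $\mu^2+q(k)$, where $q(k):=\det(iA\cdot k)$ is close to $|k|^2$.

\section{Multiscale integration}\label{multiscale}

We will choose, in this order, a large integer $\g$, constants $\rho$ and $\kappa$, a large $h$, and a small $\la_0$. None of them depends on $m$. The letter $B$ denotes constants independent of all these choices, and $C$ denotes constants that may depend on them.

\subsection{The integration of one scale}

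We use two kinds of generators, each with a position in the plane or in a torus: Grassmann \emph{fields} $\psi_p$, and commuting \emph{sources} $s_i$ with $s_i^2=0$. A \emph{potential} is a formal sum $V=\sum_XV_X\psi_X$ of monomials. Here $X$ runs over the nonempty finite sets of generators that contain an even number $|X|$ of fields. Put $w(X)=\exp\sqrt{\diam X}$ and
\[
|V|_\ell=\sup_p\sum_{X\ni p,\ |X|=\ell}w(X)|V_X|,\qquad\|V\|_h=\sum_{\ell\ge0}h^\ell|V|_\ell ,
\]
where $p$ runs over all generators. We write $\|V\|=\|V\|_h$, and $\|V\|^+$ for the stronger norm with $2h$ and $w^2$ in place of $h$ and $w$.

For an antisymmetric covariance $\Gamma$ on the fields let $\|\Gamma\|=\sup_p\sum_{p'}w(\{p,p'\})|\Gamma_{pp'}|$ and
\[
\Delta=\tfrac12\sum_{p,p'}\Gamma_{pp'}\partial_{p'}\partial_p,\qquad\{V,V'\}=-\tfrac12\sum_{p,p'}\Gamma_{pp'}\,\partial_pV\,\partial_{p'}V' .
\]
With finitely many generators, $e^\Delta$ is convolution with the Gaussian Grassmann measure of covariance $\Gamma$. The function $V(t)=\log e^{t\Delta}e^V$ then solves $\dot V=\Delta V+\{V,V\}$. For any set of generators we therefore define, dropping constant terms,
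\[
V^{(0)}=V,\qquad(k+1)V^{(k+1)}=\Delta V^{(k)}+\sum_{i+j=k}\{V^{(i)},V^{(j)}\},\qquad\cI_\Gamma V=\sum_{k\ge0}V^{(k)} .
\]

\begin{lemma}\label{integration}
If $\|\Gamma\|\le\kappa<h^2/4$ and $\|V\|<1$, then
\begin{equation}\label{majorant}
\sum_{k\ge0}\Big(\frac{h^2}{4\kappa}\Big)^k\|V^{(k)}\|_{h/2}\le\|V\| .
\end{equation}
In particular $\cI_\Gamma V$ is analytic in $(V,\Gamma)$. With finitely many generators, $e^\Delta e^V=e^{F+\cI_\Gamma V}$, where the scalar $F$ is analytic and $|F|$ is at most the number of fields.
\end{lemma}
\begin{proof}
The fields of a monomial are distinct, so $\sum_{p,p'\in X}|\Gamma_{pp'}|\le\kappa|X|$. Hence $|\Delta V|_{\ell-2}\le\frac12\kappa\ell|V|_\ell$.

Next consider the terms of $\{V,V'\}$ coming from monomials $X,X'$ of degrees $\ell,\ell'$. Their weight is at most $w(X)w(\{p,p'\})w(X')$. If the fixed generator belongs to $X$, sum over $X'\ni p'$, then over $p'$, then over $p\in X$, and finally over $X$. This gives $\frac12\kappa\ell|V|_\ell|V'|_{\ell'}$. If it belongs to $X'$, the factor $\ell$ is replaced by $\ell'$. Therefore
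\[
\|\Delta V\|_R\le\frac\kappa{2R}\,\partial_R\|V\|_R,\qquad\|\{V,V'\}\|_R\le\frac\kappa{2R}\,\partial_R\big(\|V\|_R\|V'\|_R\big).
\]
By induction, each $\|V^{(k)}\|_R$ is a power series with nonnegative coefficients that converges for $R<h$. Any partial sum $u(t,R)=\sum_{k\le k_0}t^k\|V^{(k)}\|_R$ satisfies, for $t\ge0$,
\[
\partial_tu\le\frac\kappa{2R}(1+2u)\,\partial_Ru .
\]
Fix $h_1<h$. Along the curve $R^2=h_1^2-3\kappa t$, the function $u$ is nonincreasing as long as $u\le1$, and it starts at $\|V\|_{h_1}<1$. So $u(h_1^2/4\kappa,h_1/2)\le\|V\|$. Letting $h_1\uparrow h$ and $k_0\to\infty$ proves \eqref{majorant}.

In the finite case $\sum_kt^kV^{(k)}$ solves the differential equation, up to its constant term, for $0\le t\le1$. Thus $F$ is the constant term of $\sum_k\Delta V^{(k)}/(k+1)$. Per field it is at most $\kappa\sum_k|V^{(k)}|_2\le4\kappa h^{-2}<1$.
\end{proof}

\subsection{Rescaling and localization}

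Call $f$ a Gevrey function if $|\partial^jf|\le C^{|j|+1}(j!)^{3/2}$ for all multi-indices $j$. This class contains bump functions and is stable under multiplication by analytic functions. Its periodic or compactly supported members have Fourier transforms bounded by a constant times $e^{-\epsilon|x|^{2/3}}$, with constants controlled by $C$ and the support \cite{Rod}.

Fix a real even Gevrey function $\chi$ equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$. Define functions on $\R^2$ by $\hat\phi_n(k)=\chi(k/2)$ for $n\ge1$, and $\hat\phi_0(k)=\chi(k/2)P(k/\g)$. Uniformly for large $\g$ and small $\mu$,
\begin{equation}\label{phi}
|\partial^j\phi_n(x)|\le Be^{-4\sqrt{|x|}},\qquad|j|\le2 .
\end{equation}
For a two component field $\psi$ on $\Z^2$ and $x\in\R^2$ set
\[
(S_n\psi)(x)=\g^{-1/2}\sum_{y\in\Z^2}\phi_n(x/\g-y)\psi(y).
\]
Let $\cS V$ be obtained from $V$ by substituting $S_n\psi$ for the field and dividing the positions of the sources by $\g$. The level $n$ will be clear from the context. The field at level $0$ is $\Phi$, and all later fields have two components.

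By Poisson summation, $S_n$ maps $e^{iky}$ to $\g^{-1/2}\hat\phi_n(k)e^{ikx/\g}$ for $k\in[-\pi,\pi]^2$. It therefore maps fields on a torus of side $M/\g$ to fields on a torus of side $M$ with the same boundary conditions. It also transforms translation invariant covariances $g$ and quadratic forms $f$ according to
\begin{equation}\label{symbols}
\widehat{S_ngS_n^T}(k)=\g\,\hat\phi_n(\g k)\hat g(\g k)\hat\phi_n(-\g k)^T,\qquad\widehat{S_n^TfS_n}(k)=\g\,\hat\phi_n(-k)^T\hat f(k/\g)\hat\phi_n(k).
\end{equation}

\begin{lemma}\label{rescaling}
For $\g$ large and every $h$, the following hold. In \textup{(b)} and \textup{(c)} we take $n\ge1$.
\begin{enumerate}
\item[\rm(a)] $\|\cS V\|^+\le\g^2\|V\|_{h/2}$, in the plane and on tori.
\item[\rm(b)] If $V$ is translation invariant and has no sources, and its quadratic part is $-\frac12\av{\psi,f\psi}$, then
\[
\|\cS V\|\le Bh^2\big(\g|\hat f(0)|+|\nabla\hat f(0)|\big)+B\g^{-1}\|V\|\le B'\g\|V\| .
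\]
\item[\rm(c)] Suppose that all monomials of $W$ contain some fields and the same nonempty set of sources. Then $\|\cS W\|\le B\g^{-1}\|W\|$. If there is only one source $s$, and the quadratic part of $W$ equals $-\varpi(W)\,s\psi_1\psi_2$ on constant fields, then
\[
\|\cS W\|\le B\g^{-1}h^2|\varpi(W)|+B\g^{-2}\|W\| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A monomial $X$ with fields at $x_1,\dots,x_\ell$ produces monomials $Y$ with fields at points $y_1,\dots,y_\ell$. Since $\diam Y\le\g^{-1}\diam X+2\max_i|y_i-x_i/\g|$,
\[
w(Y)^2\le w(X)^{2/\sqrt\g}\prod_ie^{3\sqrt{|y_i-x_i/\g|}} .
\]
By \eqref{phi}, the sum of $|\phi_n(x/\g-y)|e^{3\sqrt{|y-x/\g|}}$ over $y$ is at most $B$, and its sum over $x$ is at most $B\g^2$. The same holds for the periodized kernels on a torus. If the fixed generator of $Y$ is a field at $y_i$, sum over the other $y$'s, then over $X\ni x_i$, and then over $x_i$. If it is a source, sum over all the $y$'s and then over $X$. We get, even with the weight $w^2$ on the left,
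\begin{equation}\label{power}
|\cS V|_\ell\le\g^2(B\g^{-1/2})^\ell|V|_\ell .
\end{equation}
The factor $\g^2$ is absent if all monomials contain a given source. This proves (a) and the first bound in (c). It also settles the degrees $\ell\ge6$ in (b) and $\ell\ge4$ in (c).

For the remaining degrees, let $x,x'$ be positions in $X$ and expand $(S_n\psi)(x')$ around $x$. By \eqref{phi}, a Taylor term or remainder of order $j\le2$ obeys the same kernel bound as $(S_n\psi)(x)$, multiplied by $B(\diam X/\g)^jw(X)^{4/\sqrt\g}$. We expand at most two fields per monomial. For $\g\ge400$ the powers of $\diam X$ and $w(X)$ are absorbed by the weight $w(X)$ in $|V|_\ell$. So each order of the expansion improves \eqref{power} by a factor $B\g^{-1}$.

In a quartic monomial two fields have the same component index. Expand one of them around the position of the other. The term of order zero vanishes by anticommutativity, which gives the factor $\g^{-1}$ needed in (b).

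In the quadratic part in (b), expand the second field around the first and sum over the position of the second. The terms of orders zero and one have coefficients proportional to $\hat f(0)$ and $\nabla\hat f(0)$, and the remainder has order two.

In (c), expand both fields around the source. The term of order zero has coefficient $\varpi(W)$, and the remainder has order at least one.
\end{proof}

\subsection{The iteration}

Fix $\g$ so large that Lemma \ref{rescaling} holds and $B\g^{-1/2}\le\frac16$ for the finitely many constants $B$ that occur below. Let $D_n(k)=\g^nD(\g^{-n}k)$, and define covariances by $\hat g_0=\hat K^{-1}$ and $\hat g_n=\chi D_n^{-1}$ for $n\ge1$. By \eqref{symbols},
\begin{equation}\label{split}
g_n=\Gamma_n+S_ng_{n+1}S_n^T,
\end{equation}
where
\[
\hat\Gamma_0=\hat K^{-1}-\chi(\g k)P(k)D(k)^{-1}P(-k)^T,\qquad\hat\Gamma_n=\big(\chi(k)-\chi(\g k)\big)D_n(k)^{-1}\quad(n\ge1).
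\]
There are $\rho\in(0,1)$ and $\kappa$ such that, for all small complex $\sfa$,
\begin{equation}\label{cov}
\|\Gamma_n\|<\kappa\quad\text{if }|\mu|<\rho\g^{-n},\qquad\|g_N\|<\kappa\quad\text{if }N\ge1,\ \mu\in\R,\ \rho/\g\le\g^N|\mu|<\rho .
\end{equation}
Indeed, by \eqref{D} the $D_n$ are uniformly bounded and analytic near $\{|k|\le1\}$, and
\[
D_n(k)=\g^n\mu\Sigma+iA\cdot k+O\big(\g^{-n}(|k|^2+|\g^n\mu|^2)\big).
\]
For small $\rho$ they are uniformly invertible on $1/(2\g)\le|k|\le1$ in the first case, and on $|k|\le1$ in the second. In $\hat\Gamma_0$ the singularity cancels by \eqref{schur}. So all the symbols are uniformly Gevrey. The bounds \eqref{cov} persist for the periodized covariances on a torus.

One step of the flow is the map
\[
\cR_nV=\cS\,\cI_{\Gamma_n}V=:\cS V+\cN_nV .
\]
On a torus, \eqref{split} shows that the Gaussian average of $e^V$ with covariance $g_n$ equals $e^F$ times the average of $e^{\cR_nV}$ with covariance $g_{n+1}$. Take $h^2>4\kappa$. Lemmas \ref{integration} and \ref{rescaling}(a) give, for $\|V\|<1$,
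\begin{equation}\label{step}
\|\cR_nV\|^+\le\g^2\|V\|,\qquad\|\cN_nV\|\le4\kappa\g^2h^{-2}\|V\| .
\end{equation}
By Cauchy's estimate, $\cR_n$ is $2\g^2$-Lipschitz on $\{\|V\|\le\frac12\}$, and on this ball the derivative of $\cN_n$ satisfies
\begin{equation}\label{small}
\|\cN_n'(V)\|\le8\kappa\g^2h^{-2}.
\end{equation}
We can make this as small as we wish by increasing $h$. Note also that $\cN_n'(0)=\cS(e^\Delta-1)$ sends quadratic potentials to terms without fields.

\subsection{The choice of the counterterms}

\begin{lemma}\label{LP}
Let $\cB_n$, $n\ge1$, be Banach spaces. Let $T:\cB_n\to\cB_{n+1}$, $\cL:\cB_n\to\C^d$ and $Q:\C^d\to\cB_1$ be linear maps such that $\cL Q$ is invertible, $\cL T=\Lambda\cL$ for a matrix $\Lambda$ with $\|\Lambda^{-1}\|\le\frac12$, and
\[
|\cL y|\le C_1\|y\|,\qquad\|Ty\|\le C_1|\cL y|+\tfrac12\|y\|,\qquad\|Q(\cL Q)^{-1}\|\le C_1 .
\]
Then for each bounded sequence $(e_n)$ the system
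\[
y_1=Q\xi+e_1,\qquad y_{n+1}=Ty_n+e_{n+1}
\]
has exactly one solution $(\xi,y)$ with $y$ bounded. It satisfies $\sup\|y_n\|\le C_2\sup\|e_n\|$, where $C_2$ depends only on $C_1$. The same holds, with constant $2C_2$, if $T$ is replaced by $T+T_n$ with $\|T_n\|\le1/(2C_2)$.
\end{lemma}
\begin{proof}
Since $\cL y_{n+1}=\Lambda\cL y_n+\cL e_{n+1}$, boundedness forces $\cL y_n=-\sum_{j\ge1}\Lambda^{-j}\cL e_{n+j}$. For $n=1$ this determines $\xi$. Conversely, with this $\xi$ the identity holds for every $n$, so $|\cL y_n|\le C_1\sup\|e_j\|$. The inequality for $T$ then bounds $y$. The last claim follows from a Neumann series.
\end{proof}

\begin{proposition}\label{flow}
For $h$ large there is an analytic function $\xi(\la)$ near $0$, real for real $\la$ and with $\xi(0)=0$, such that the potentials $V_{n+1}=\cR_nV_n$ are analytic in $\la$ and
\[
\|V_n\|\le C|\la|\g^{-n/2}\qquad\text{for all }n\ge0\text{ and }|\mu|<\rho\g^{-n}.
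\]
\end{proposition}
\begin{proof}
Let $\cB_n$ be the space of bounded analytic functions of $\mu$ on the disc $|\mu|<\rho\g^{-n}$, with values in the translation invariant potentials without sources, and with the supremum norm. The maps $\cS$ and $\cR_n$ now include restriction to the smaller disc. If $f$ is the quadratic kernel of $V\in\cB_n$, put
\[
\cL V=h^2\big(\hat f,\ \nabla_k\hat f,\ \g^{-n}\partial_\mu\hat f\big)\big|_{k=\mu=0}.
\]
By antisymmetry this is a vector with $1+6+1$ components. By \eqref{symbols}, $\cL\cS=\diag(\g,1,\dots,1)\cL$.

On the smaller disc, the Cauchy estimates give $V=V|_{\mu=0}+\mu\,\partial_\mu V|_{\mu=0}+\tilde V$, where the last two terms have norms at most $\g^{-1}\|V\|$ and $2\g^{-2}\|V\|$. Applying Lemma \ref{rescaling}(b) to the three terms, we get
\[
\|\cS V\|\le B\g|\cL V|+B\g^{-1}\|V\| .
\]
So $T=\g^{1/2}\cS$ satisfies the assumptions of Lemma \ref{LP}.

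For $y_n=\g^{n/2}V_n$ the flow equations read
\[
y_1=\g^{1/2}\cR_0V_0,\qquad y_{n+1}=\g^{(n+1)/2}\cR_n(\g^{-n/2}y_n).
\]
By \eqref{step}, these are analytic equations in $(\la,\xi,y)$ near the origin, with $y$ in the space of bounded sequences. The origin solves them. Because $\cR_n0=0$ for all $\sfa$, their linearization in $(\xi,y)$ is the system of Lemma \ref{LP}, with
\[
T_n=\g^{1/2}\cN_n'(0),\qquad Q\xi=\g^{1/2}\cS\big(-\tfrac12\av{\Phi,f_\xi\Phi}\big).
\]
At $k=\mu=0$ we have $P=\binom10$ and $\partial_\mu\hat K_{11}=\Sigma$. By \eqref{lin} and \eqref{symbols}, the three blocks of $\cL Q\xi$ are therefore nonzero multiples of $\zeta$, $\sfa$ and $c$, up to multiples of $\zeta$ in the last two. Hence $\cL Q$ is invertible.

Both $\|Q\xi\|$ and $\cL Q\xi$ are proportional to $h^2$, so $C_1$ and $C_2$ do not depend on $h$. By \eqref{small} we can choose $h$ so that $\|T_n\|\le1/(2C_2)$. The implicit function theorem now gives analytic solutions $\xi(\la)$ and $y(\la)$ that vanish at $\la=0$. The equations are invariant under complex conjugation of the parameters and of the coefficients in position space. By uniqueness, $\xi$ is real for real $\la$.
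\end{proof}

From now on $\xi=\xi(\la)$, and $\la$ is so small that $\|V_n\|<\frac14$ for all $n$.

\subsection{The flow of one source}

For $b=(x,j)$ place a source $s$ at $x$. Discarding the terms without fields, define
\[
W_0=sO_b,\qquad W_{n+1}=\cR_n'(V_n)W_n,\qquad G_0=-s\psi_1(x)\psi_2(x),\qquad G_{n+1}=\cS G_n .
\]
We write $G_{b,n}$ when the edge matters.

\begin{proposition}\label{source}
For $h$ large and $\la$ small there are analytic functions $Z_b(\la)$, real for real $\la$, such that, uniformly in $b$, $n\ge1$ and $|\mu|<\rho\g^{-n}$,
\[
|Z_b-2|\le C|\la|,\qquad\|G_n\|\le C\g^{-n},\qquad\|W_n-Z_bG_n\|\le C\g^{-3n/2}.
\]
\end{proposition}
\begin{proof}
Now let $\cB_n$ consist of the bounded analytic functions on $|\mu|<\rho\g^{-n}$ with values in the potentials all of whose monomials contain fields and the source $s$, placed at $\g^{-n}x$. Set $\cL W=h^2\varpi(W|_{\mu=0})$. Since $S_n$ multiplies constant fields by $\g^{-1/2}$, we have $\cL\cS=\g^{-1}\cL$. On the smaller disc, $W-W|_{\mu=0}$ has norm at most $2\g^{-1}\|W\|$. So Lemma \ref{rescaling}(c) gives
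\[
\|\cS W\|\le B\g^{-1}|\cL W|+B\g^{-2}\|W\| .
\]
As $\cL G_n=h^2\g^{-n}$, this implies the bound on $G_n$.

For an unknown number $Z$, the sequence $y_n=\g^{3n/2}(W_n-ZG_n)$ satisfies
\[
y_1=-\g^{3/2}ZG_1+\g^{3/2}W_1,\qquad
y_{n+1}=\g^{3/2}\big(\cS+\cN_n'(V_n)\big)y_n+Z\g^{3(n+1)/2}\cN_n'(V_n)G_n .
\]
Without the last term, this is the system of Lemma \ref{LP} with $T=\g^{3/2}\cS$, $\Lambda=\g^{1/2}$ and $QZ=-\g^{3/2}ZG_1$. Again $C_1$ is independent of $h$, and the perturbation $\g^{3/2}\cN_n'(V_n)$ is admissible for large $h$.

Since $\cN_n'(0)G_n$ has no fields, the last term is at most $C|Z|\g^{3n/2}\|V_n\|\|G_n\|\le C|\la||Z|$. Hence, for small $\la$, the full linear system still has a unique bounded solution $(Z_b,y)$. It is analytic in $\la$ and bounded uniformly in $b$, and $Z_b$ is real for real $\la$.

At $\la=0$ we have $W_n=\cS^nW_0$. By \eqref{two}, $\cL y_n=h^2\g^{n/2}(2-Z)$, which forces $Z_b(0)=2$. The first bound follows from the Schwarz lemma.
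\end{proof}

We fix $h$ so that both propositions hold and the right side of \eqref{small} is at most $\frac16$. We then fix $\la_0$, so small that also $|Z_b-2|<1$.

\section{The correlation functions}\label{correlations}

Let $\la$ be real, and let $\mu$ be real with $0<|\mu|<\rho/\g$. Define $\beta$ by \eqref{beta}, and $N\ge1$ by $\rho/\g\le\g^N|\mu|<\rho$. Given distinct edges $b_1,\dots,b_m$, apply
\[
\cR_0,\ \dots,\ \cR_{N-1},\ \cI_{g_N}\qquad\text{in turn to}\qquad V_0+\sum_is_iO_{b_i}.
\]
Denote by $\cF(b_1,\dots,b_m)$ the coefficient of the monomial $s_1\cdots s_m$ in the result. Multiplying the sources by a constant commutes with all these maps. So we may always make the sources small, and only the part without sources has to stay in the unit ball.

\subsection{The thermodynamic limit}\label{thermo}

\begin{proposition}\label{infinite}
For $m\ge2$, $\displaystyle\lim_{M\to\infty}\av{\sigma_{b_1};\cdots;\sigma_{b_m}}^T_{\beta,M}=\cF(b_1,\dots,b_m)$.
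\end{proposition}
\begin{proof}
All constants in this proof may depend on $\mu$ and on the edges.

\emph{Step 1: fixed boundary conditions $\alpha$.} Let $M\to\infty$ along the multiples of $\g^N$, and identify each torus with a box centered at the origin. Say that potentials on these tori converge if their norms are bounded and each coefficient converges. The periodized kernels of $\Gamma_n$, $g_N$ and $S_n$ converge pointwise to those of the plane.

Each coefficient of $\Delta V$, $\{V,V'\}$ or $\cS V$ is a sum over monomials. By the weight $w$ and \eqref{phi}, the monomials reaching distance $R$ from the origin contribute $o(1)$ as $R\to\infty$, uniformly in $M$. These three operations therefore preserve convergence. By \eqref{majorant} so do $\cI_\Gamma$ and $\cR_n$, on the unit ball.

For translation invariant potentials, convergence together with a bound in $\|\cdot\|^+$ implies convergence of the norms $\|\cdot\|$, because the fixed generator can be taken at the origin. By \eqref{step} and induction, the torus potentials converge to $V_0,\dots,V_N$ and have norms below $\frac14$ for large $M$. The flows with small sources then converge as well.

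The operator $K$ is invertible because $\mu$ is real and nonzero. By Proposition \ref{rep} and Lemma \ref{integration}, the signed measure $\tau_\alpha\mathsf W$ on even subgraphs has nonzero total mass. Call its normalized average $\av{\cdot}_\alpha$. Its cumulants of the variables $-2\eta_b$ converge to $\cF$. Consequently, for each finite nonempty set $\cE$ of edges, $\av{\eta_\cE}_\alpha$ has a limit $\omega(\cE)$ independent of $\alpha$. It remains to show that $\av{\eta_\cE}_{\beta,M}\to\omega(\cE)$ along all $M$.

\emph{Step 2: convexity.} Choose an integer $R$ so large that the translates $\cE+x$, $x\in R\Z^2$, are disjoint. Let $X_M$ be the sum of $\eta_{\cE+x}$ over those translates that lie inside the box. By Proposition \ref{rep}, inserting $e^{uX_M}$ amounts to adding
\[
(e^u-1)\sum_x\prod_{b\in\cE+x}zE_b^0
\]
to $V_0$. This term has norm $O(|u|)$, uniformly in $M$. For $u$ in a small complex disc independent of $M$, the finitely many steps of the flow therefore stay in the unit ball. By Lemma \ref{integration}, $M^{-2}\log\av{e^{uX_M}}_\alpha$ is analytic and bounded on this disc. Translation invariance and Step 1 give
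\begin{equation}\label{sector}
M^{-2}\log\av{e^{uX_M}}_\alpha=uR^{-2}\omega(\cE)+O(u^2)+o(1).
\end{equation}

For real $u$, let $Y_\mathsf c(u)>0$ be the sum of $\mathsf We^{uX_M}$ over the even subgraphs of homology class $\mathsf c$, and let $\Xi_\alpha(u)=\sum_\mathsf c\tau_\alpha(\mathsf c)Y_\mathsf c(u)$. Since the matrix $\tau$ is invertible, $\max_\alpha|\Xi_\alpha|$ and $\max_\mathsf cY_\mathsf c$ agree up to a bounded factor. Adding at most two fixed straight loops, modulo $2$, maps any class bijectively onto the trivial one and changes each weight by a factor $e^{O(M)}$. Hence
\[
\log Y_0(u)=\max_\alpha\log|\Xi_\alpha(u)|+O(M).
\]
The right side of \eqref{sector} does not depend on $\alpha$, so the same expansion holds for
\[
p_M(u):=M^{-2}\log\av{e^{uX_M}}_{\beta,M}=M^{-2}\log\frac{Y_0(u)}{Y_0(0)}
\]
along the multiples of $\g^N$.

The pressure of a periodic finite range interaction exists and is independent of the boundary conditions \cite{Rue}. So the convex functions $p_M$ converge along \emph{all} $M$. We have shown that their limit is differentiable at $0$, with derivative $R^{-2}\omega(\cE)$. By convexity, $p_M'(0)=(R^{-2}+o(1))\av{\eta_\cE}_{\beta,M}$ converges to this derivative.
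\end{proof}

{\bf Remark.} At fixed $\mu\ne0$, the norm of the final potential is bounded uniformly in the positions of the sources. Thus $|\cF(b,b')|\le C_\mu\exp(-\sqrt{\g^{-N}\operatorname{dist}(b,b')})$, which is the decay stated after Theorem \ref{main}.

\subsection{Comparison with the Gaussian correlations}

Let $\cF^G$ be defined like $\cF$, but starting from the potential $\sum_iZ_{b_i}G_{b_i,0}$. In this subsection constants may depend on $m$.

\begin{proposition}\label{compare}
Let $a\to0$ with $0\ne\mu=O(a)$, and let the edges $b_1,\dots,b_m$, $m\ge2$, be at mutual distances at least $\delta/a$ for a fixed $\delta>0$. Then $\cF-\cF^G=O(a^{m+1/8})$.
\end{proposition}
\begin{proof}
Choose $n$ with $\g^n$ of order $a^{-1+1/(4m)}$. Since $\g^N\ge\rho/(\g|\mu|)$, we have $n\le N$ for small $a$. We treat the scales before and after $n$ separately.

\emph{The first $n$ steps.} In either flow, let $W_I$ be the part of the potential at level $n$ that contains exactly the set $I\ne\emptyset$ of sources. Multiply the initial sources by a small constant times $(2\g^2)^{-n}$, and use the Lipschitz bound and \eqref{step}. Undoing the multiplication gives $\|W_I\|^+\le C^n$. If $|I|\ge2$, all monomials of $W_I$ have diameter at least $\delta/(2a\g^n)$. Hence
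\[
\|W_I\|\le C^n\exp\big(-\sqrt{\delta/(2a\g^n)}\big),
\]
which is smaller than any power of $a$.

The terms with one source are described by Proposition \ref{source}, apart from multiples of $s_i$, which do not affect $\cF$ or $\cF^G$ and which we discard. Now multiply every source by $\epsilon'\g^n$, with $\epsilon'$ a small constant. In both flows, the part containing sources at level $n$ becomes
\begin{equation}\label{meso}
\cW_n=\epsilon'\sum_iZ_{b_i}\g^nG_{b_i,n}+O(\g^{-n/2}),
\end{equation}
and the first term is $O(\epsilon')$.

\emph{The remaining steps.} On potentials containing sources use the norm $\|\cW\|_*=\sum_I\|W_I\|$, which is equivalent to $\|\cW\|$ for fixed $m$. Take arbitrary potentials $U_n,\dots,U_N$ without sources and with $\|U_k\|<\frac14$. Define
\[
\cW_{k+1}=\cR_k(U_k+\cW_k)-\cR_k(U_k),
\]
and let $\mathsf F(U,\cW_n)$ be the coefficient of $s_1\cdots s_m$ in $\cI_{g_N}(U_N+\cW_N)$.

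Terms without fields are carried along unchanged and do not influence the others. Let $\cW_k^\circ$ be the part of $\cW_k$ that does contain fields. The linear part of the recursion preserves $I$. By Lemma \ref{rescaling}(c) and \eqref{small}, its norm on such terms is at most $\frac13$. By Cauchy's estimate, for small $\cW_k^\circ$,
\[
\|\cW_{k+1}^\circ\|_*\le\tfrac13\|\cW_k^\circ\|_*+C\|\cW_k^\circ\|_*^2 .
\]
So there is $\epsilon=\epsilon(m)>0$ such that $\|\cW_n\|_*<\epsilon$ implies $\|\cW_k^\circ\|_*\le2^{n-k}\epsilon$ for $n\le k\le N$. The terms without fields created at step $k$ are $O(\|\cW_k^\circ\|_*)$, and hence summable.

Thus $\mathsf F$ is analytic and bounded on $\{\sup_k\|U_k\|<\frac14,\ \|\cW_n\|_*<\epsilon\}$, uniformly in $n$, $N$ and the positions of the sources. It is therefore uniformly Lipschitz on the set with halved radii.

The numbers $(\epsilon'\g^n)^m\cF$ and $(\epsilon'\g^n)^m\cF^G$ are values of $\mathsf F$, at $U_k=V_k$ and at $U_k=0$ respectively. By Proposition \ref{flow} and \eqref{meso}, the two arguments differ by $O(\g^{-n/2})$. We conclude that
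\[
\cF-\cF^G=O(\g^{-n(m+1/2)})=O(a^{m+1/4-1/(8m)}).\qedhere
\]
\end{proof}

\subsection{The scaling limit}

We can now prove Theorem \ref{main}. By Step 1 of Proposition \ref{infinite}, applied with $V_0$ replaced by $0$, $\cF^G$ is a cumulant of the Gaussian measure with covariance $g_0$. Let $g$ be the block of $g_0$ corresponding to $\psi$, and let $y_i$ be the base point of $b_i$. Since $-\psi_1\psi_2=-\frac12\psi^T\Sigma\psi$, Wick's rule gives
\begin{equation}\label{wick}
\cF^G=\frac{(-1)^{m-1}}{2m}\prod_iZ_{b_i}\sum_{\pi\in\mathfrak S_m}\tr\prod_{l=1}^mg(y_{\pi(l)}-y_{\pi(l+1)})\Sigma .
\end{equation}

Suppose that $\mu/a\to\mu^*\in\R$, and put $\Theta(k)=i\Sigma^{-1}A\cdot k$. This matrix is traceless, so $\Theta(k)^2=-q(k)$. We claim that, as $ay\to x\ne0$,
\begin{equation}\label{green}
a^{-1}g(y)\Sigma\longrightarrow\int\frac{dk}{(2\pi)^2}\,e^{ikx}\big(\mu^*+\Theta(k)\big)^{-1}.
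\end{equation}
Indeed $\hat g=(\hat\Gamma_0)_{11}+\chi(\g k)D^{-1}$, and the first term is negligible by \eqref{cov}. After rescaling, the second term gives the symbol $f_a(k)=a\chi(\g ak)D(ak)^{-1}\Sigma$. By \eqref{D}, $|\partial^jf_a|\le C|k|^{-1-|j|}$ for $|j|\le2$, and $f_a\to(\mu^*+\Theta)^{-1}$ with these derivatives at every $k\ne0$. By dominated convergence, $\chi f_a$ and the Laplacian of $(1-\chi)f_a$ converge in $L^1$. This proves \eqref{green}.

So far we have not used rotation invariance, and $Z_b$ could depend on $b$. The symmetries of the spin model now settle both points. Take $m=2$ and $\mu=a^2$, and let $a$ times the displacement from $b$ to $b'$ tend to $x\ne0$. A linear change of variables reduces the integral in \eqref{green} to the case $q=|k|^2$. Together with Propositions \ref{infinite} and \ref{compare}, this gives
\begin{equation}\label{twopoint}
a^{-2}\lim_{M\to\infty}\av{\sigma_b;\sigma_{b'}}^T_{\beta,M}=\frac{Z_bZ_{b'}}{4\pi^2q(x^\perp)}+o(1),\qquad x^\perp=(-x_2,x_1).
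\end{equation}
The left side is invariant under translation by any $e\in\Z^2$. Keeping $b$ fixed, we find $Z_{b+e}/Z_b=\lim_{a\to0}Z_{b'}/Z_{b'+e}$, where the same sequence $b'$ serves for every $b$. So the ratio $Z_{b+e}/Z_b$ is independent of $b$ and equals its own inverse. Being positive, it equals $1$, and $Z_b$ depends only on the direction of $b$.

The left side of \eqref{twopoint} is also invariant under rotation by $\pi/2$. For perpendicular $b,b'$ this gives $q(x^\perp)=q(x)$, so $q(k)=\nu^2|k|^2$ with $\nu=\nu(\la)$ analytic and $\nu(0)=1$. For parallel $b,b'$ it then shows that $Z_b=Z(\la)$ is the same in both directions.

Finally, set
\[
\beta_c=\beta_0+\frac\zeta{4J},\qquad\bar Z=\frac Z{2\nu},\qquad Z^*=\frac{2t_c(\la)^2}{\nu\,(1+c)\,t_c(0)\,\big(1-t_c(\la)^2\big)} .
\]
These functions are real analytic. At $\la=0$ they equal $\beta_0,1,1$, since $1-z_0^2=2z_0$. By \eqref{beta}, the temperature in \eqref{scaling} corresponds to a real $\mu\ne0$ with $\mu/a\to\mu^*=\nu Z^*m^*$.

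The matrix with entries $\frac i\pi\omega\,\mathfrak g_{\omega,-\omega'}(x)$ equals
\[
-2\bar Z\int\frac{dk}{(2\pi)^2}\,e^{ikx}\big(Z^*m^*+\Theta_0(k)\big)^{-1},\qquad\Theta_0(k)=\begin{pmatrix}0&k_1-ik_2\\-k_1-ik_2&0\end{pmatrix}.
\]
The coefficients of $k_1,k_2$ in $\Theta/\nu$, like those in $\Theta_0$, are two anticommuting $2\times2$ matrices with square $-1$. Any two such pairs are conjugate. Hence the last matrix is conjugate, by a constant matrix, to $-Z$ times the right side of \eqref{green}. By \eqref{wick}, $a^{-m}\cF^G$ converges to the right side of \eqref{limit}. Propositions \ref{infinite} and \ref{compare} complete the proof of Theorem \ref{main}.\qed

\end{document}
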